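\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\W}{\mathcal{W}}

\title[The complete viscosity limit]{Resonances and the complete viscosity limit for Wigner-von Neumann type Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in the whole complex plane, the limit as $\varepsilon\to0$ of the spectrum of $-d^2/dx^2+V-i\varepsilon x^2$ for a class of oscillating potentials containing $a\sin(2x)/x$ and the original Wigner-von Neumann potential. The eigenvalues converge to the resonances in an explicit maximal neighborhood of the non-threshold energies. They also accumulate, with an explicit density, on curves issuing from the thresholds. In particular, the limit set for $\sin(x)/x$ is not discrete, as Zworski suggested.
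\end{abstract}

\section{Introduction}
This paper concerns the resonances of
\[
P=-\frac{d^2}{dx^2}+V(x)\quad\text{on } L^2(\R),
\]
where $V$ oscillates and decays slowly, and their approximation by a complex absorbing potential. We work with the following class.

\begin{assumption}\label{ass}
$V\in L^\infty(\R;\R)$, and there are $R_0,K>0$, $0<\mu\le1$ and functions
\[
v^\pm(\zeta,\theta)=\sum_{m\in\Z}v_m^\pm(\zeta)e^{2im\theta},
\]
real for real $\zeta$ and $\theta$, such that $V(\pm x)=v^\pm(x,x)$ for $x>R_0$. The $v_m^\pm$ are holomorphic in $\Sigma=\{\re\zeta>R_0,\ |\im\zeta|<K\re\zeta\}$, and $\sum_m\sup_\Sigma|\zeta^\mu v_m^\pm|<\infty$.
\end{assumption}

This includes the finite sums $\sum s_j(x)W_j(x)$ of periodic functions times decaying analytic functions studied by Kameoka and Nakamura~\cite{KN}. It also includes, with any $K$, the original Wigner-von Neumann potential (\cite{NW}, \cite[Section~XIII.13]{RS})
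\begin{equation}\label{wvn}
V_{\rm WN}=-\frac{16g\sin2x}{1+g^2}+\frac{32(3g^2-1)\sin^4x}{(1+g^2)^2},\qquad g=2x-\sin2x,
\end{equation}
which was left open in \cite{KN}; see Section~\ref{sec-ex}.

Let $\mathcal T=\{0,1,4,9,\dots\}$ be the set of thresholds, let $\C_\pm=\{\pm\im z>0\}$, and let $R_+(z)=(z-P)^{-1}$ for $z\in\C_+$. Square roots are principal unless stated otherwise. We put
\[
\Theta_K=\C_+\cup\bigl\{k^2\bigm| \re k\in(0,\infty)\setminus\Z,\ \im k>-K\operatorname{dist}(\re k,\Z)\bigr\}.
\]

\begin{thm}\label{thm1}
Under Assumption~\ref{ass}, $(\varphi,R_+(z)\psi)$ continues meromorphically to $\Theta_K$ for all $\varphi,\psi\in L^2_{\rm comp}(\R)$.
\end{thm}

\begin{defi}
For $z\in\Theta_K$, let $m_z$ be the rank of the form $\oint(\varphi,R_+(z')\psi)\,dz'$ on $L^2_{\rm comp}(\R)$, the integral being over a small circle around $z$. The points with $m_z>0$ are the resonances, and they form the set $\Res(P)$.
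\end{defi}

For $\varepsilon>0$ the operator
\[
P_\varepsilon=-\frac{d^2}{dx^2}+V(x)-i\varepsilon x^2
\]
has discrete spectrum, which we count with algebraic multiplicity. Its limit as $\varepsilon\to0$ is governed by the harmonic functions
\begin{equation}\label{phi}
\phi_\lambda=\im A_\lambda,\qquad A_\lambda(z)=\int_0^\lambda\sqrt{i(z-\xi^2)}\,d\xi-\frac\pi4e^{i\pi/4}z\qquad(z\in\C_-,\ \lambda\ge0).
\end{equation}
We set $\phi=\max(0,\phi_0,\phi_1,\phi_2,\dots)$. Let $\Gamma\subset\C_-$ be the set where this maximum is attained at least twice, and let
\[
\Omega=\C_+\cup\bigl((0,\infty)\setminus\mathcal T\bigr)\cup\{z\in\C_-\mid \phi_j(z)<0\text{ for all integers }j\ge0\}.
\]
These sets do not depend on $V$, and $\Omega$ is a domain contained in $\Theta_1$. For each $n\ge1$, the part of $\Gamma$ in the strip $(n-1)^2<\re z<n^2$ consists of two pieces. One is an arc joining $(n-1)^2$ to $n^2$, which bounds $\Omega$ from below. The other is the part below this arc of the curve $\phi_{n-1}=\phi_n$, which has the vertical asymptote $\re z=n^2-n+\frac13$. The set $\Gamma$ has no other points; see Lemma~\ref{lem-geo}.

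\begin{thm}\label{thm2}
Suppose Assumption~\ref{ass}. Put $\Omega_K=\Omega$ if $K\ge1$, and $\Omega_K=\Theta_{\min(K,\tan(\pi/16))}$ if $K<1$. Then $\sigma(P_\varepsilon)\to\Res(P)$ in $\Omega_K$ with multiplicities. That is, every sufficiently small disc centered at $z\in\Omega_K$ contains exactly $m_z$ eigenvalues of $P_\varepsilon$ once $\varepsilon$ is small enough.
\end{thm}

To go beyond $\Omega$ we need to know that the potential does reflect waves of integer momentum. Some such condition is necessary, since for $V=0$ all eigenvalues lie on the ray $e^{-i\pi/4}(0,\infty)$.

\begin{defi}\label{def-active}
Let $j\ge1$ and let $v$ be $v^+$ or $v^-$. The threshold $j^2$ is \emph{active} for $v$ if there are $\nu>0$ and $b_1,\dots,b_j\in\C$ such that
\[
\lim_{\Sigma\ni\zeta\to\infty}\zeta^{l\nu}v_{-l}(\zeta)=b_l\quad(1\le l\le j),\qquad\sum_{l>j}\sup_\Sigma|\zeta^{j\nu}v_{-l}|<\infty,
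\]
and such that the rational function $f_j(p)$ given by
\begin{equation}\label{rec}
f_0=1,\qquad 4l(p-l)f_l=b_1f_{l-1}+\dots+b_lf_0
\end{equation}
has a pole at $p=j$.
\end{defi}

We check in Section~\ref{sec-ex} that all positive thresholds are active at both ends in the following cases:
\begin{itemize}
\item $V=a\sin(2x)/x$ with $a\ne0$, and more generally $V=a|x|^{-\mu}\sin2|x|$ for large $|x|$, with any $\mu>0$;
\item $V=V_{\rm WN}$;
\item $V=|x|^{-\mu}s(x)$ for large $|x|$, where $s$ is $\pi$-periodic with absolutely summable Fourier coefficients, none of which vanishes except possibly the mean.
\end{itemize}

\begin{thm}\label{thm3}
Suppose Assumption~\ref{ass} with $K\ge1$, and suppose that all positive thresholds are active for $v^+$ and $v^-$. Then
\[
\lim_{\varepsilon\to0}\sigma(P_\varepsilon)=\sigma_d(P)\cup\bigl(\Res(P)\cap\Omega\bigr)\cup\mathcal T\cup\Gamma.
\]
More precisely, each point of the right side is the limit of eigenvalues $z_\varepsilon$ as $\varepsilon\to0$, and every other point of $\C$ has a neighborhood free of eigenvalues for small $\varepsilon$. Moreover,
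\begin{equation}\label{weyl}
\sqrt\varepsilon\sum_{z\in\sigma(P_\varepsilon)}\delta_z\longrightarrow\frac2\pi\Delta\phi\quad\text{in }\mathcal D'(\C_-),
\end{equation}
and the measure $\Delta\phi$ has support $\Gamma$.
\end{thm}

\begin{remark}
Theorem~\ref{thm3} shows that $\Omega$ is optimal in Theorem~\ref{thm2}: eigenvalues accumulate at every point of its lower boundary. Resonances lying below this boundary and off $\Gamma$ are not approximated. We do not claim that $\Omega_K$ is optimal when $K<1$.
\end{remark}

\begin{remark}
Zworski~\cite[Example~4]{Z} asked for a Schr\"odinger operator whose viscosity limit is not discrete, and proposed $V=\sin(x)/x$. In \cite{KN} the limit was shown to be discrete near the non-threshold energies, and this was regarded as a negative answer for that potential. Theorem~\ref{thm3} shows that the potential is an example after all. By scaling, its limit set is $\frac14$ times that of $2\sin(2x)/x$, so it contains curves in every sector $|\arg z|<\delta$. This is consistent with the theorem of \cite{KN}, because the curves reach the real axis only at the thresholds.
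\end{remark}

The idea of the proofs is to make the slow variable $\zeta$ complex while the fast variable $\theta$ stays real, so that the oscillating factors do not grow. An outgoing wave has local momentum $\sqrt{z+i\varepsilon x^2}$. It is reflected at the complex point where this momentum equals an integer $j$, with an amplitude of size $e^{2\phi_j/\sqrt\varepsilon}$. In $\Omega$ all these amplitudes are small, and we recover the resonances. Outside $\Omega\cup\Gamma$ one reflected wave dominates. The eigenvalue problem then tends to the $L^2$ problem for the self-adjoint operator $P$, which has no non-real eigenvalues. The main difficulty is the lower bound for the amplitude. We prove it by contradiction, and so avoid solving a connection problem.

The convergence of the eigenvalues to resonances was proved by Zworski~\cite{Z} for compactly supported potentials. Xiong treated exterior dilation analytic potentials, exponentially decaying potentials and black box perturbations \cite{X1,X2,X3}, and Kameoka treated Stark Hamiltonians \cite{Ka}. The closest work is \cite{KN}, where Theorems~\ref{thm1} and~\ref{thm2} are proved for the smaller class above, in a neighborhood of $(0,\infty)\setminus\mathcal T$, by a periodic distortion in the Fourier space. For the appearance of higher order thresholds on the real axis, see Lukic~\cite{L}.

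Several of our tools come from elsewhere. The complex slow variable and the periodic Wronskian are taken from the adiabatic complex WKB method of Fedotov and Klopp~\cite{FK}. Shapiro~\cite{Sh} recently combined the Fourier modes of such a Wronskian with potential theory to study discrete operators. Our lower bound adapts a principle from the theory of overstability: a solution that is regular around a turning point forces the formal solution to have no pole there \cite{FS}. Curves like $\Gamma$ are known as limit spectral graphs for the Orr-Sommerfeld model with a quadratic profile \cite{ST,S}.

Section~2 introduces the method and proves Theorem~\ref{thm1}. Theorem~\ref{thm2} is proved in Section~3, and Theorem~\ref{thm3} in Section~4.

\section{Complexification of the slow variable}
We mostly discuss $x\to+\infty$ and write $v=v^+$. The other end is treated by the reflection $x\mapsto-x$.

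\subsection{The Riccati equation}
Let $D$ be the closure of a simply connected domain with piecewise smooth boundary. We consider series $r(\zeta,\theta)=\sum r_m(\zeta)e^{2im\theta}$, $\theta\in\R$, whose coefficients are continuous on $D$ and holomorphic inside. They form a Banach algebra with the norm
\[
\|r\|=\sum_m\sup_D|r_m|.
\]
Let $L=\partial_\zeta+\partial_\theta$, understood as the derivative along the \emph{horizontal lines} $x\mapsto(\zeta+x,\theta+x)$, $x\in\R$.

Let $p$ be holomorphic near $D$ and let $c>0$. A path is \emph{$m$-progressive} if $\im((p+m)\,d\zeta)\ge c|d\zeta|$ along it. We call $D$ \emph{admissible} if for each $m\in\Z$ one of the following holds, with $c$ independent of $m$:
\begin{itemize}
\item every point of $D$ is joined by an $m$-progressive path in $D$ to a fixed point $\zeta_m\in D$;
\item the rays from the points of $D$ in a fixed direction lie in $D$ and are $m$-progressive. In this case we put $\zeta_m=\infty$.
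\end{itemize}
Integrating along these paths, we see that
\[
T_mQ(\zeta)=-\int_\zeta^{\zeta_m}\exp\Bigl(2i\int_\zeta^{\zeta'}(p+m)\Bigr)Q(\zeta')\,d\zeta'
\]
is a right inverse of $\partial_\zeta+2i(p+m)$ of norm at most $1/(2c)$ for the supremum norm. Let $T$ act as $T_m$ on the $m$-th coefficient.

\begin{lemma}\label{lem-ric}
If $D$ is admissible and $\|Q\|\le c^2/2$, the iteration $r\mapsto T(Q-r^2)$, started at $0$, converges to a solution of
\begin{equation}\label{ric}
Lr+2ipr+r^2=Q,\qquad\|r\|\le\|Q\|/c.
\end{equation}
The same holds for any norm $\sum\omega_m\sup|r_m|$ with $1\le\omega_{m+m'}\le\omega_m\omega_{m'}$.
\end{lemma}

\begin{proof}
The map preserves the ball of radius $\|Q\|/c$ and has Lipschitz constant at most $1/2$ there. Equation \eqref{ric} holds for each coefficient, and the resulting series converge absolutely.
\end{proof}

The solution depends holomorphically on any parameter on which $p$ and $Q$ do. If $Q=v-ip'$, then $u=\exp\int(ip+r)\,dx$ solves $u''=(v-p^2)u$ on each horizontal line.

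The same iteration, with the single mode $m=0$, applies to bounded functions $Q$ on a half-line where $\im p\ge c$. We call this the \emph{half-line case}. It shows that $(P_\varepsilon-z)u=0$ has a solution decaying exponentially at $+\infty$, locally holomorphic in $z$, if $\varepsilon>0$ or $z\notin[0,\infty)$. We are in the limit point case, so this is the only solution in $L^2(0,\infty)$, up to a factor.

\subsection{Definition of resonances}
Let $\varepsilon\ge0$ and $P_0=P$. Given nontrivial solutions $u_\pm$ of $(P_\varepsilon-z)u=0$, holomorphic in $z$, we put
\[
\W=u_-u_+'-u_-'u_+,\qquad\mathcal G(x,x')=\W^{-1}u_-(\min(x,x'))\,u_+(\max(x,x')).
\]
If $u_\pm$ are square integrable at $\pm\infty$, the eigenvalues are the zeros of $\W$, and $\mathcal G$ is the kernel of $(z-P_\varepsilon)^{-1}$. The next standard fact identifies the multiplicities of both eigenvalues and resonances.

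\begin{lemma}\label{lem-mult}
If $\W$ has a zero of order $N$ at $z_0$, the residue of $\mathcal G$ at $z_0$ has rank $N$.
\end{lemma}

\begin{proof}
Near $z_0$ we can write $u_+=\kappa u_-+\W\tilde u$, with $\kappa$ and $\tilde u$ holomorphic and $\kappa(z_0)\ne0$. The singular part of $\mathcal G$ is therefore that of $\kappa\W^{-1}u_-(x)u_-(x')$. The Taylor coefficients $u^{(a)}$ of $u_-$ at $z_0$ form a Jordan chain, so they are linearly independent. The residue is $\sum_{a+b<N}\kappa_{a+b}u^{(a)}(x)u^{(b)}(x')$ with $\kappa_{N-1}\ne0$, and it has rank $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\alpha=\arctan K$ and $D_R=R+\{|\arg\zeta|\le\alpha\}$ for $R>R_0$. On $D_R$ we have $\|v\|\le CR^{-\mu}$. Fix $n\ge1$. The convex set
\[
\mathcal K_n=\{n-1<\re k<n,\ \im k>-K\operatorname{dist}(\re k,\Z)\}
\]
consists of points satisfying
\begin{equation}\label{rays}
\im\bigl((k-n+1)e^{i\alpha}\bigr)>0,\qquad\im\bigl((k-n)e^{-i\alpha}\bigr)>0.
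\end{equation}
Hence $D_R$ is admissible for the constant $p=k$, locally uniformly in $k\in\mathcal K_n$. We use the direction $e^{i\alpha}$ for $m\ge1-n$, and $e^{-i\alpha}$ for $m\le-n$.

Let $\mathcal K'\Subset\mathcal K_n$ be a convex open set meeting $\C_+$. For large $R$, Lemma~\ref{lem-ric} with $Q=v$ gives a solution $u_+=\exp\int_R^x(ik+r(x',x'))\,dx'$ of $Pu=k^2u$, which we extend to $\R$. It is holomorphic in $k\in\mathcal K'$, and it decays when $\im k>\|r\|$, which holds on a nonempty open subset of $\mathcal K'$. We construct $u_-$ in the same way. Then $\mathcal G$ continues the resolvent kernel meromorphically to $\mathcal K'$. Exhausting $\mathcal K_n$ proves the theorem, since the sets $\mathcal K_n$ are disjoint and $k\mapsto k^2$ is injective on their union.
\end{proof}

\section{Viscosity limit}
Put $h=\sqrt\varepsilon$, and let $u$ be the solution of $(P_\varepsilon-z)u=0$ in $L^2(0,\infty)$. All limits in this section and the next, unless specified otherwise, are taken along sequences such that
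\begin{equation}\label{regime}
h\to0,\qquad z\to z_*,\qquad R\to\infty,\qquad hR\to0.
\end{equation}
For integers $j\ge0$, let $G_j\subset\C_-$ be the set where $\phi_j>0$ and $\phi_j>\phi_l$ for all integers $l\ge0$ other than $j$. Thus $\C_-$ is the disjoint union of $\Omega\cap\C_-$, $\Gamma$ and the $G_j$. The remaining theorems will follow from this proposition.

\begin{prop}\label{prop}
Under Assumption~\ref{ass}, we have $u'(R)/u(R)\to i\kappa$ in the following cases.
\begin{enumerate}
\item[(i)] $\re z_*<0$ or $\im z_*>0$. Here $\kappa^2=z_*$ and $\im\kappa>0$.
\item[(ii)] $z_*\in\Omega_K\setminus\C_+$. Here $\kappa=\sqrt{z_*}$.
\item[(iii)] $K\ge1$, $z_*\in G_j$, $\re z_*\ge0$, and either $j=0$ or $j^2$ is active for $v$. Here $\kappa=-\sqrt{z_*}$.
\end{enumerate}
In cases (ii) and (iii), if $K\ge1$, $\re z_*>0>\im z_*$ and $s_*>|\im z_*|^{1/2}$, then also
\begin{equation}\label{size}
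h\log\Bigl|\frac{u(R)}{u(s_*/h)}\Bigr|\to2\phi(z_*)+\im\int_0^{s_*}\sqrt{z_*+is^2}\,ds.
\end{equation}
\end{prop}

We prove (i) and (ii) in this section, and (iii) in Section~4.

\subsection{The phase and the exponents}
Fix $z=E-i\tau$ with $E\ge0$ and $\tau>0$, and let $k=\sqrt z$. For $y=s+it$ in the wedge $|t|\le s$, put
\[
p(y)=\sqrt{z+iy^2},\qquad z+iy^2=E-2st+i(s^2-t^2-\tau).
\]
Then $\im p<0$ to the left of the hyperbola $s=H(t):=\sqrt{\tau+t^2}$, and $\im p>0$ to its right. For $\lambda\ge0$, the point
\[
y_\lambda=\sqrt{i(z-\lambda^2)}=H(t_\lambda)+it_\lambda
\]
lies on the hyperbola, and $p(y_\lambda)=\lambda$. We have $|\arg y_\lambda|<\pi/4$. The height $t_\lambda$ decreases strictly to $-\infty$ as $\lambda$ increases, and it has the sign of $E-\lambda^2$. The function $p$ is holomorphic off the cut $\{s=H(t),\ t\ge t_0\}$, and its two boundary values on the cut are opposite.

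Off the cut, put
\[
S(y)=\int_0^yp,\qquad\Phi=-\im S,\qquad\text{so that }\partial_s\Phi=-\im p.
\]
Let $M(t)$ be the mean of the left and right boundary values of $\Phi$ at $H(t)+it$. These values agree for $t\le t_0$. We have $A_\lambda=\lambda y_\lambda-S(y_\lambda)$, since both sides have $\lambda$-derivative $y_\lambda$, and $S(y_0)=\frac\pi4e^{i\pi/4}z$. Differentiating along the hyperbola, we obtain
\begin{equation}\label{M}
\phi_\lambda=M(t_\lambda)+\lambda t_\lambda,\qquad M'(t_\lambda)=-\lambda,\qquad M(t)=\phi_0\quad(t\ge t_0).
\end{equation}

\begin{lemma}\label{lem-geo}
The function $B(t)=\Phi(|t|+it)$ is convex on $\R$. The set $\Omega$ is a domain contained in $\Theta_1$, and $\Gamma$ has the form described in Section~1. Moreover, $\mathcal T\subset\overline\Gamma$ and $\operatorname{supp}\Delta\phi=\Gamma$.
\end{lemma}

\begin{proof}
We use $p'=iy/p$. For $t>0$ we have $B''=2t\im((1+i)/p)>0$, because $-\pi/2<\arg p<0$. For $t<0$ we have $B''=2|t|\im((i-1)/p)>0$, because $p^2=z+2t^2$ gives $-\pi/4<\arg p<0$. Finally $B'(\pm0)=-\re k\mp\im k$ and $\im k<0$. So $B$ is convex.

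Since $\partial_\lambda\phi_\lambda=\im y_\lambda$, the function $\lambda\mapsto\phi_\lambda$ is strictly concave and tends to $-\infty$. For $E\ge0$ its maximum is at $\lambda=\sqrt E$ and equals $M(0)=-\int_0^{\sqrt\tau}\im p\,ds>0$. For $E\le0$ it is decreasing, and $\phi_0=\pi(\tau-E)/(4\sqrt2)>0$. Thus $G_0$ contains $\C_-\cap\{E\le0\}$, and $G_j$ contains $\C_-\cap\{E=j^2\}$. In the strip $(n-1)^2<E<n^2$, only $0$, $\phi_{n-1}$ and $\phi_n$ can attain the maximum $\phi$.

On the segment from $0$ to $y_\lambda$, the value $p^2$ runs from $z$ to $\lambda^2$, so $-\pi/4\le\arg p\le0$. Hence
\[
\partial_\tau\phi_\lambda=\re\int_0^{y_\lambda}\frac{dy}{2p}>0.
\]
As $\tau\to\infty$ we have $\phi_\lambda\to+\infty$. As $\tau\to0$ we have $M(0)\to0$, and so $\phi_\lambda$ has a negative limit if $\lambda^2\ne E$. In the strip, $\Omega$ is therefore the region above a continuous graph. This graph tends to the two thresholds, because $\phi_j(j^2-i\tau)>0$ for all $\tau>0$.

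The difference $\phi_n-\phi_{n-1}=\int_{n-1}^nt_\lambda\,d\lambda$ is strictly increasing in $E$ and changes sign in the strip. Its zero set is thus a graph over $\tau$. The asymptote follows from $2\sqrt\tau\,t_\lambda\to E-\lambda^2$ as $\tau\to\infty$.

If $z\in\Omega$ lies in the strip, then $B(t_l)+lt_l<\phi_l<0$ for $l=n-1,n$, and $t_n<0<t_{n-1}$. Convexity gives $B'(+0)<1-n$ and $B'(-0)>-n$. These inequalities say that $z\in\Theta_1$.

Finally, $\phi$ is harmonic off $\Gamma$. If it were harmonic near a point of $\Gamma$, the minimum principle would make it equal there to two distinct functions among $0,\phi_{n-1},\phi_n$, which is impossible.
\end{proof}

\subsection{The periodic Wronskian}\label{sec-wr}
In this subsection $K\ge1$ and $\re z_*\ge0>\im z_*$. The objects $p,\Phi,M,y_\lambda,\phi_\lambda$ refer to $z_*$. We use the variable $y=h(\zeta-R)$, so that $L=h\partial_y+\partial_\theta$. The notion of a progressive path is unchanged by this scaling. Put
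\[
p_h(y)=\sqrt{z+i(y+hR)^2},\qquad Q=v(R+y/h,\theta)-ihp_h'(y).
\]
Then $p_h\to p$ locally uniformly off the cut, and the norm of $v(R+y/h,\theta)$ on the closed wedge is $O(R^{-\mu})$. We consider solutions of
\begin{equation}\label{pde}
L^2U=\bigl(v(R+y/h,\theta)-p_h^2\bigr)U
\end{equation}
for which $U$ and $LU$ are continuous, holomorphic in $y$ and $\pi$-periodic in $\theta$. For such a solution, $x\mapsto U(h(x-R),x)$ solves $(P_\varepsilon-z)u=0$.

Fix an integer $n_0>\sqrt{\re z_*}+2$, and let $I=[t_{n_0},t_0+2]$. Let $\beta$ be the piecewise linear interpolation of $B(t)+\eta|t|$ on a partition of $I$ containing $0$. By Lemma~\ref{lem-geo}, if the partition is fine and $\eta>0$ is small and generic, then $\beta$ is convex, has no integer slope, and satisfies
\[
\beta(0)=0,\qquad B(t)\le\beta(t)<\Phi(H(t)-0+it).
\]
Since $\partial_s\Phi>0$ to the left of the hyperbola, the equation $\Phi(s_\beta(t)+it)=\beta(t)$ defines a piecewise smooth function with $|t|\le s_\beta(t)<H(t)$ and $s_\beta(0)=0$. Put
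\[
D^-=\{t\in I,\ s_\beta(t)\le s<H(t)\},\qquad D^+=\{t\in I,\ s>H(t)\}.
\]

\begin{lemma}\label{lem-UF}
There are solutions $U$ and $F$ of \eqref{pde} on $\{t\in I,\ s\ge s_\beta(t)\}$ such that $U$ decays along every horizontal line and
\begin{align*}
LU/U&\to ip,&h\log|U|&\to\Phi&&\text{on }D^+,\\
LF/F&\to ip,&h\log|F|&\to\Phi&&\text{on }D^-,
\end{align*}
locally uniformly in $y$ and uniformly in $\theta$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small. The set $D^+\cap\{s\ge H(t)+\delta\}$ is admissible for $p_h$, by horizontal rays to the right.

The set $D^-\cap\{s\le H(t)-\delta\}$ is also admissible. For the mode $m$, go horizontally to the left boundary, and then follow it to the point where $\beta(t)-mt$ is minimal. On the first part $\im p\le-c$. On the second part, by the convexity of $\beta$,
\[
\im((p+m)\,dy)=(m-\beta')\,dt=|m-\beta'|\,|dt|\ge c|dy|.
\]
These inequalities persist for $p_h$, with a smaller $c$.

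On both sets $\|Q\|\to0$, so Lemma~\ref{lem-ric} gives solutions $r$ with $\|r\|\to0$. The iterates do not depend on $\delta$, and hence neither do the solutions.

Next we solve $L\ell=r$, on a fixed rectangle of $D^+$ of full height in the first case, and on the whole set in the second. Put
\[
\ell_m(y)=h^{-1}\int^ye^{2im(y'-y)/h}r_m(y')\,dy',
\]
starting at the upper left corner for $m\ge0$ and at the lower left corner for $m<0$. We can use paths of bounded length on which $m\im(y'-y)\ge0$. So $\|\ell\|=o(1/h)$.

Let $S_h$ be a primitive of $p_h$ tending to $S$. Then $\exp(iS_h/h+\ell)$ solves \eqref{pde}. This defines $U$ in the first case and $F$ in the second. We extend them by solving the ordinary differential equation along horizontal lines, which preserves holomorphy in $y$. The limits follow from $LU/U=ip_h+r$ and the analogous identity for $F$.
\end{proof}

We normalize $u$ by $u(x)=U(h(x-R),x)$. The Wronskian $w=F\,LU-U\,LF$ is holomorphic in $y$, periodic in $\theta$, and constant along horizontal lines. Its Fourier series therefore has the form
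\begin{equation}\label{w}
w(y,\theta)=\sum_{l\in\Z}c_l\,e^{2il(y/h-\theta)},
\end{equation}
with constants $c_l$.

By Gronwall's inequality, moving a distance $2\delta$ in $y$ along a horizontal line changes $|U|+|LU|$ by a factor between $e^{-C\delta/h}$ and $e^{C\delta/h}$. We evaluate $w$ at $s=H(t)-\delta$, use Lemma~\ref{lem-UF} on both sides of the hyperbola, and let $\delta\to0$. This gives $|w|\le e^{(2M(t)+o(1))/h}$ for $t\in I$. Consequently, uniformly in $l$,
\begin{equation}\label{cl}
|c_l|\le e^{(2M(t')+2lt'+o(1))/h},\qquad t'\in I.
\end{equation}
Summing a geometric series, we get
\begin{equation}\label{tail}
\sum_{l\le n}|c_l|e^{-2lt/h}\le e^{(2M(t')+2n(t'-t)+o(1))/h}\qquad\text{if }t<t'.
\end{equation}
The same bound holds for the sum over $l\ge n$ if $t>t'$.

\begin{lemma}\label{lem-dich}
Let $y$ stay in a compact subset of $D^-\cap\{t\le t_0\}$, let $\theta$ be arbitrary, and let $c>0$. The following hold uniformly at $(y,\theta)$.
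\begin{enumerate}
\item[(a)] If $|w|\le e^{(2\Phi(y)-c)/h}$, then $LU/U=ip+o(1)$ and $h\log|U|=\Phi+o(1)$.
\item[(b)] If $|w|\ge e^{(2\Phi(y)+c)/h}$, then $LU/U=-ip+o(1)$ and $h\log|U|=h\log|w|-\Phi+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow the horizontal line from $(y,\theta)$, where $x=0$, to the point $x=x_1$ where $s=H(t)-\delta$. Here $\delta$ is small compared with $c$ and with the distance of the compact set from the hyperbola. Since $L(U/F)=w/F^2$, we have at $x=0$
\[
U=\Lambda F-\frac{wJ}F,\qquad\Lambda=\frac UF(x_1),\qquad J=\int_0^{x_1}\frac{F(0)^2}{F(x)^2}\,dx=\frac1{2ip(y)}+o(1).
\]
The last equality follows by dominated convergence from $LF/F\to ip$ and $\re(ip)>0$. At $x_1$, both $h\log|F|$ and $h\log(|U|+|LU|)$ equal $M(t)+O(\delta)+o(1)$. Hence $h\log|\Lambda|\le O(\delta)+o(1)$.

In case (b), the term $wJ/F$ therefore dominates $\Lambda F$. In case (a), the identity $LU=U\,LF/F+w/F$ and the inequality $\Phi(y)\le M(t)$ show that $|U|$ is comparable to $|U|+|LU|$ at $x_1$. So $h\log|\Lambda|=O(\delta)+o(1)$, and $\Lambda F$ dominates. In both cases the claim follows from $LU/U-LF/F=w/(UF)$, since $\delta$ is arbitrary.
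\end{proof}

\subsection{Convergence to the resonances}
\begin{proof}[Proof of Proposition~\ref{prop} (i), (ii)]
In case (i), the root of $z+ih^2x^2$ in $\C_+$ has imaginary part at least $c$ and derivative $O(h)$ on $[R,\infty)$. The half-line case of Lemma~\ref{lem-ric} gives the claim.

For (ii), suppose first that $z_*\in\Theta_{K'}\setminus\C_+$, where $K'=\min(K,\tan(\pi/16))$. Let $\alpha=\arctan K'$ and $k=\sqrt z$, so that $|\arg k|\le\alpha$. On $R+\{|\arg\zeta|\le\alpha\}$ put $p=\sqrt{k^2+ih^2\zeta^2}$. Then $p'=O(h)$ and $-\alpha\le\arg p\le\pi/4+\alpha$. Hence
\[
p-k=\frac{ih^2\zeta^2}{p+k}\quad\text{has its argument in }\Bigl[\frac\pi4-3\alpha,\frac\pi2+3\alpha\Bigr].
\]
It follows that $\im((p-k)e^{\pm i\alpha})\ge0$. By \eqref{rays}, the sector is admissible, and Lemma~\ref{lem-ric} gives a solution with $\|r\|=O(R^{-\mu}+h)$. The corresponding $u$ decays because $\im p\to\infty$, and $u'(R)/u(R)\to i\sqrt{z_*}$. This settles the case $K<1$ and the case of real $z_*$.

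Now let $K\ge1$ and $z_*\in\Omega\cap\C_-$, with $(n-1)^2<\re z_*<n^2$. Apply \eqref{tail} at $t=0$, with $t'=t_{n-1}>0$ for $l\le n-1$ and with $t'=t_n<0$ for $l\ge n$. By \eqref{M},
\[
|w(0,R)|\le e^{(2\max(\phi_{n-1},\phi_n)+o(1))/h},
\]
and this is exponentially small. Lemma~\ref{lem-dich}(a) at $y=0$, $\theta=R$ gives $u'(R)/u(R)\to i\sqrt{z_*}$ and $h\log|u(R)|\to0$. Since $h\log|u(s_*/h)|\to\Phi(s_*)$ by Lemma~\ref{lem-UF}, we also obtain \eqref{size}.
\end{proof}

Since the sequence \eqref{regime} is arbitrary, each case of Proposition~\ref{prop} has the following consequence. For every $\eta>0$ there is $R_*$ such that
\begin{equation}\label{unif}
|u'(x)/u(x)-i\kappa|\le\eta\qquad(R_*\le x\le h^{-1/2})
\end{equation}
for all small $h$ and all $z$ near $z_*$.

If $\im\kappa>0$, take $\eta<\im\kappa$. As $h\to0$, every subsequential limit of $u/u(R_*)$ solves the equation for $P$ and decays exponentially. By the uniqueness of such a solution,
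\begin{equation}\label{L2}
u/u(R_*)\ \text{converges to the $L^2(0,\infty)$ solution for $P$}
\end{equation}
in $C^1_{\rm loc}$, locally uniformly for $z$ near $z_*$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\Omega'\Subset\Omega_K$ be a domain meeting $\C_+$. By \eqref{unif} and compactness, there is a fixed $R$ such that the meromorphic function $z\mapsto u'(R)/u(R)$ is bounded on $\Omega'$, uniformly for small $h$. By \eqref{L2}, it converges on $\Omega'\cap\C_+$. By Vitali's theorem, it converges locally uniformly on $\Omega'$. The same holds at $-\infty$.

Thus the solutions $u_\pm$ for $P_\varepsilon$, normalized by $u_\pm(\pm R)=1$, converge to holomorphic families of solutions for $P$. Their Wronskians $\W_h$ converge to the Wronskian $\W_0$ of the limits. The kernel $\mathcal G$ of the limits is the resolvent kernel on $\Omega'\cap\C_+$, so it is the continuation in Theorem~\ref{thm1}. By Lemma~\ref{lem-mult}, the zeros of $\W_h$ and $\W_0$ are the eigenvalues and the resonances respectively, with multiplicities. Hurwitz's theorem completes the proof.
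\end{proof}

\section{The limit set outside $\Omega$}
\subsection{Size of the reflected wave}
We keep the setting of Section~\ref{sec-wr} and show that \eqref{cl} is sharp.

\begin{lemma}\label{lem-low}
Let $0\le j<n_0$. If $j=0$, or if $j^2$ is active for $v$, then $h\log|c_j|\to2\phi_j$.
\end{lemma}

\begin{proof}[Proof for $j=0$]
The line $t=t_0+1$ crosses the cut. On it, for $s\ge H(t)-\delta$, the root of $z+i(y+hR)^2$ in $\C_+$ is smooth and has imaginary part at least $c$. To the left of the cut this root tends to $-p$. By the half-line case of Lemma~\ref{lem-ric}, $LU/U\to-ip$ at $s=H(t)-\delta$. So $w=(-2ip+o(1))UF$ there. Letting $\delta\to0$ gives $h\log|w|\to2M(t)=2\phi_0$ on this line.

By \eqref{tail}, with $t'=t_0$ for $l\ge1$ and $t'=t_0+2$ for $l\le-1$, the terms $l\ne0$ of \eqref{w} contribute at most $e^{(2\phi_0-2+o(1))/h}$ on the line. The claim follows.
\end{proof}

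\begin{proof}[Proof for $j\ge1$]
The upper bound is \eqref{cl} with $t'=t_j$. Suppose that $h\log|c_j|\le2\phi_j-c$ along a subsequence. We derive a contradiction in four steps.

\emph{Step 1: $w$ is small near $y_j$.}
Since $M'(t_j)=-j$, for small $\eta>0$ we have
\[
M(t_j-\eta)-(j+1)\eta<M(t_j),\qquad M(t_j+\eta)+(j-1)\eta<M(t_j).
\]
Apply \eqref{tail} with $t'=t_j-\eta$ for $l\ge j+1$, and with $t'=t_j+\eta$ for $l\le j-1$. Together with the hypothesis on $c_j$, this gives $|w|\le e^{(2\Phi(y)-c')/h}$ in a fixed disc centered at $y_j$, for some $c'>0$. By Lemmas~\ref{lem-UF} and~\ref{lem-dich}(a),
\begin{equation}\label{rsmall}
r:=LU/U-ip_h\to0
\end{equation}
locally uniformly on this disc with the hyperbola removed.

\emph{Step 2: local solutions.}
Let $y_*$ be a point of the disc with $p(y_*)\notin\Z$. Choose a non-real direction $e^{i\psi}$ such that $\im((p(y_*)+m)e^{i\psi})\ne0$ for all $m$. These numbers are then at least $c(1+|m|)$ in modulus. Hence a small thin rhombus centered at $y_*$, with its long diagonal in this direction, is admissible: for each $m$ we use the segments to one end of that diagonal.

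For $y_*=y_j$, a vertical rhombus $\mathcal R$ has this property for all $m\ne-j$. We take $\mathcal R$ inside the disc, and so small that $y_j$ is its only point with $p\in\Z$. Let $\mathcal C$ be a circle centered at $y_j$ in the interior of $\mathcal R$.

Take $\nu$ and $b_l$ from Definition~\ref{def-active}. Since $v$ is real, $v_l(\zeta)=\overline{v_{-l}(\bar\zeta)}$. Choose $0<\nu'<\nu$ with $j(\nu-\nu')<\min(\mu,\nu')$, and let $\|\cdot\|_\omega$ be the norm with the submultiplicative weights
\[
\omega_m=h^{-\nu'\min(j,|m|)}.
\]
On $\mathcal R$ we have $\|Q\|=O(h^\mu)$ and $\|Q\|_\omega\to0$. The iteration of Lemma~\ref{lem-ric}, with $T_{-j}$ replaced by $0$, gives $\tilde r$ on $\mathcal R$ such that
\begin{gather*}
\|\tilde r\|=O(h^\mu),\qquad\|\tilde r\|_\omega\to0,\qquad\tilde r_{-j}=0,\\
L\tilde r+2ip_h\tilde r+\tilde r^2=Q-\varkappa(y)e^{-2ij\theta},\qquad\varkappa=(Q-\tilde r^2)_{-j}.
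\end{gather*}
Define rational functions $\rho_l^\pm(p)$, $1\le l\le j$, by
\[
2i(p\pm l)\rho^\pm_l=b_l^\pm-\sum_{m=1}^{l-1}\rho_m^\pm\rho^\pm_{l-m},\qquad b_l^-=b_l,\quad b_l^+=\overline{b_l}.
\]
In the equation for the mode $\pm l$, the term $h\partial_y\tilde r_{\pm l}$ is $O(h^{1+l\nu'})$ in the interior of $\mathcal R$, by Cauchy's estimate. The products in $(\tilde r^2)_{\pm l}$ having an index that is zero or of the opposite sign add up to $O(h^{\mu+l\nu'})$. Both bounds are $o(h^{l\nu})$. Induction on $l$ now gives, locally uniformly in the interior of $\mathcal R$,
\begin{equation}\label{rtilde}
\begin{aligned}
\tilde r_{\pm l}&=(h/y)^{l\nu}\bigl(\rho_l^\pm(p)+o(1)\bigr)\qquad(1\le l\le j,\ \pm l\ne-j),\\
\varkappa&=(h/y)^{j\nu}\bigl(2i(p-j)\rho_j^-(p)+o(1)\bigr).
\end{aligned}
\end{equation}

Now let $y_*\in\mathcal C$, and take an admissible rhombus around $y_*$ in the interior of $\mathcal R$. The function $r^*=\tilde r+e^{-2ij\theta}q$ solves $Lr^*+2ip_hr^*+(r^*)^2=Q$ provided that
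\begin{equation}\label{q}
Lq+2i(p_h-j)q=\varkappa-2\tilde rq-e^{-2ij\theta}q^2.
\end{equation}
We invert the left side by applying $T_{m-j}$ to the mode $m$. Since $\|e^{-2ij\theta}\|_\omega=h^{-j\nu'}$, the resulting map is a contraction on a ball $\|q\|_\omega\le Ch^{j\nu}$. So \eqref{q} has a solution in this ball, and $\|r^*\|\to0$.

Consider the mode $l$ of \eqref{q}, for $0\le l\le j$. Near $y_*$ we have
\begin{align*}
h\partial_yq_l&=O(h^{j\nu+l\nu'+1}),&\sum_{m\le0}\tilde r_mq_{l-m}&=O(h^{j\nu+l\nu'+\mu}),\\
(q^2)_{l+j}&=O(h^{2j\nu+j\nu'}),&\sum_{m>l}\tilde r_mq_{l-m}&=O(h^{j\nu+l\nu'+\nu'}).
\end{align*}
All four are $o(h^{(j+l)\nu})$. By \eqref{rtilde} and induction,
\begin{equation}\label{qasy}
q_l=(h/y)^{(j+l)\nu}\bigl(\chi_l(p)+o(1)\bigr),
\end{equation}
where
\begin{equation}\label{chi}
\chi_0=\rho_j^-,\qquad i(p-j+l)\chi_l=-\sum_{m=1}^l\rho_m^+\chi_{l-m}\quad(1\le l\le j).
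\end{equation}

We claim that near $y_*$ the function $U$ has no zeros and $d=r-r^*$ is exponentially small. For $y$ near $y_*$, start on the same horizontal line at $y'=y-\delta$ if $y_*$ is to the left of the hyperbola, and at $y'=y+\delta$ otherwise. Here $\delta$ is small and fixed. We have $d\to0$ at $y'$ by \eqref{rsmall}. For $y''$ between $y'$ and $y$, the formula $\partial_s\Phi=-\im p$ gives $\Phi(y'')-\Phi(y')\ge c|y''-y'|$.

Parametrize the line by $x$, with $x=0$ at $y'$, and put $\mathcal E(x)=2\int_0^x(ip_h+r^*)$. Then $\re\mathcal E(x)\ge c|x|$ on the segment. The equation $d'=-\mathcal E'd-d^2$ has the solution
\[
d(x)=\frac{d(0)e^{-\mathcal E(x)}}{1+d(0)\int_0^xe^{-\mathcal E}},
\]
whose denominator tends to $1$. The point $y$ corresponds to $|x|=\delta/h$, so the claim follows.

By compactness, $U\ne0$ on $\mathcal C$, and uniformly on $\mathcal C$,
\begin{equation}\label{oncircle}
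r_{-j}=(h/y)^{j\nu}\bigl(\chi_0(p)+o(1)\bigr),\qquad r_0=\tilde r_0+(h/y)^{2j\nu}\bigl(\chi_j(p)+o(1)\bigr).
\end{equation}

\emph{Step 3: two residues.}
Write $\res$ for the residue at $p=j$, and put $\gamma=\res f_j$, so that $\gamma\ne0$. We show that
\begin{equation}\label{resid}
\res\chi_0=-2ij\gamma,\qquad\res\chi_j=-2i|\gamma|^2.
\end{equation}
We work with power series in $X$ modulo $X^{j+1}$, and set $\vartheta=X\partial_X$. By \eqref{rec}, the series $f(X,p)=\sum f_l(p)X^l$ solves
\begin{equation}\label{fode}
4\vartheta(p-\vartheta)f=b(X)f,\qquad b(X)=\sum_{l\ge1}b_lX^l.
\end{equation}
Let $\bar f(X,p)$ be the corresponding series for the coefficients $\overline{b_l}$, and let $f^+=\bar f(X,-p)$. Substitution shows that
\[
\sum\rho_l^-X^l=-2i\frac{\vartheta f}f,\qquad\sum\rho_l^+X^l=2i\frac{\vartheta f^+}{f^+}.
\]
The coefficients of $f^+$, and the $f_l$ with $l<j$, are regular at $p=j$. The first identity therefore gives $\res\chi_0=-2ij\gamma$. Taking residues in \eqref{chi} and using the second identity, we find
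\[
\sum_l(\res\chi_l)X^l=-2ij\gamma\,(f^+)^{-2}\big|_{p=j}.
\]
By the equations for $\bar f$ and $f^+$, the series $f^+(\vartheta-p)\bar f-\bar f\,\vartheta f^+$ is constant, and hence equal to $-p$. That is,
\[
(\vartheta-p)(\bar f/f^+)=-p\,(f^+)^{-2}.
\]
Compare the coefficients of $X^j$ and let $p\to j$. This shows that the coefficient of $X^j$ in $(f^+)^{-2}|_{p=j}$ is $\bar\gamma/j$, and \eqref{resid} follows.

\emph{Step 4: the argument principle.}
The number $N$ of zeros of $U(\cdot,\theta)$ inside $\mathcal C$ does not depend on $\theta$, since $U\ne0$ on $\mathcal C$. On $\mathcal C$ we have
\[
h\,\partial_yU/U=ip_h+r-\partial_\theta U/U.
\]
The mean of the last term over $\theta$ lies in $2i\Z$, so it is constant on $\mathcal C$. Averaging in $\theta$ and integrating over $\mathcal C$ gives $2\pi ihN=\oint_{\mathcal C}r_0\,dy$. The function $\tilde r_0$ is holomorphic inside $\mathcal C$, and $p'(y_j)=iy_j/j$. Thus \eqref{oncircle} and \eqref{resid} yield
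\[
N=-2j|\gamma|^2h^{2j\nu-1}\bigl(y_j^{-2j\nu-1}+o(1)\bigr).
\]

If $2j\nu\le1$, then $\re y_j^{-2j\nu-1}>0$, because $|\arg y_j|<\pi/4$. This makes $N$ negative, which is absurd.

If $2j\nu>1$, then $N=0$ for small $h$. So $r$ is holomorphic inside $\mathcal C$, and $\oint_{\mathcal C}r_{-j}\,dy=0$. But \eqref{oncircle} and \eqref{resid} give
\[
\frac{h^{-j\nu}}{2\pi i}\oint_{\mathcal C}r_{-j}\,dy\to-2j^2\gamma\,y_j^{-j\nu-1}\ne0.
\]
This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop} (iii)]
Since $z_*\in G_j$, the concavity of $\lambda\mapsto\phi_\lambda$ gives $t_{j+1}<0$, and also $t_{j-1}>0$ if $j\ge1$. Apply \eqref{tail} at $t=0$. For $l\ge j+1$ take $t'=t_{j+1}$. For $l\le j-1$ take $t'=t_{j-1}$ if $j\ge1$, and $t'=t_0+2$ if $j=0$. This gives $\sum_{l\ne j}|c_l|\le e^{(2\phi_j-c)/h}$.

By Lemma~\ref{lem-low}, $h\log|w(0,R)|\to2\phi_j>0$. Lemma~\ref{lem-dich}(b) at $y=0$ now gives $u'(R)/u(R)\to-i\sqrt{z_*}$ and $h\log|u(R)|\to2\phi_j$. As before, \eqref{size} follows from Lemma~\ref{lem-UF}.
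\end{proof}

\subsection{Distribution of the eigenvalues}
\begin{proof}[Proof of Theorem~\ref{thm3}]
The points of $\Omega$ are covered by Theorem~\ref{thm2}. Let $z_*\notin\Omega\cup\Gamma\cup\mathcal T$. Then case (i) or (iii) of Proposition~\ref{prop} applies at both ends, with $\im\kappa>0$. By \eqref{L2}, the normalized Wronskian for $P_\varepsilon$ converges near $z_*$ to the Wronskian of the $L^2$ solutions for $P$. Since $P$ is self-adjoint, the limit vanishes exactly at the negative eigenvalues of $P$. Hurwitz's theorem gives the assertion near $z_*$.

It remains to prove \eqref{weyl}. Indeed, by Lemma~\ref{lem-geo}, it implies that all points of $\Gamma$, and hence all points of $\mathcal T\subset\overline\Gamma$, are limits of eigenvalues. Since $\Gamma\subset\{\re z>0\}$, we may work in a disc $\mathcal D\Subset\{\re z>0>\im z\}$.

Fix $s_*$ with $s_*^2>\sup_{\mathcal D}|\im z|$. For small $h$, the half-line case of Lemma~\ref{lem-ric} on $[s_*/h,\infty)$ allows us to normalize the $L^2$ solutions by
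\[
u_\pm(\pm s_*/h)=\exp\Bigl(\frac ih\int_0^{s_*}\sqrt{z+is^2}\,ds\Bigr).
\]
Their Wronskian $\W_h$ is holomorphic on $\mathcal D$. By Gronwall's inequality, $h\log|\W_h|\le C$ there.

Fix $z\in\mathcal D\setminus(\Gamma\cup\Res(P))$. By \eqref{size} with $R=h^{-1/2}$, and by \eqref{unif}, we have $h\log|u_\pm(\pm R_*)|\to2\phi(z)$ for any large fixed $R_*$. The Wronskian of the solutions $u_\pm/u_\pm(\pm R_*)$ has a nonzero limit. This was shown above if $z\notin\Omega$, and in the proof of Theorem~\ref{thm2} if $z\in\Omega$. Therefore
\[
h\log|\W_h|\to4\phi\quad\text{almost everywhere in }\mathcal D.
\]

A sequence of subharmonic functions on a domain that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ \cite[Theorem~4.1.9]{H}. Hence $h\log|\W_h|\to4\phi$ in $L^1_{\rm loc}(\mathcal D)$. Applying $\Delta/(2\pi)$ and using Lemma~\ref{lem-mult}, we obtain \eqref{weyl}.
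\end{proof}

\begin{remark}
The proof is local in $z$. Let $j\ge1$. Near $j^2$, all $\phi_l$ with integer $l\ne j$ are negative. So if $K\ge1$, the activity of the single threshold $j^2$ at both ends already makes the eigenvalues accumulate on $\Gamma$ near $j^2$.
\end{remark}

\subsection{Examples}\label{sec-ex}
We verify the claims made in Section~1. In all three cases Assumption~\ref{ass} holds with any $K$.

For $v=a\zeta^{-\mu}\sin2\theta$, take $\nu=\mu$, $b_1=ia/2$ and $b_l=0$ for $l\ge2$. Then
\[
f_j=\frac{b_1^j}{4^jj!\,(p-1)(p-2)\cdots(p-j)},
\]
so every positive threshold is active when $a\ne0$.

For $v=\zeta^{-\mu}\sum s_me^{2im\theta}$ with $s_{-j}\ne0$, take $\nu=\mu/j$. Then $b_l=0$ for $l<j$, and $f_j=s_{-j}/(4j(p-j))$. So $j^2$ is active.

The potential $V_{\rm WN}$ is even. Define $v(\zeta,\theta)$ by \eqref{wvn}, with $g=2\zeta-\sin2\theta$ and with $\theta$ in place of $x$ in the trigonometric factors. Then $v$ is a holomorphic function of $(\zeta^{-1},e^{2i\theta}/\zeta,e^{-2i\theta}/\zeta)$ near $0\in\C^3$, and it vanishes at $0$. Its Taylor series shows that Assumption~\ref{ass} holds with $\mu=1$. It also shows that the bounds of Definition~\ref{def-active} hold with $\nu=1$, where $b(X)$ is the value of this function at $(0,0,X)$. With $Z=iX/4$ we find
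\[
b=-\frac{16Z}{1-Z}-\frac{24Z^2}{(1-Z)^2}.
\]
Substituting $f=(1-Z)^{-2}\sum\tilde f_lZ^l$ in \eqref{fode} gives $\tilde f_0=1$ and
\[
(l+1)(l+1-p)\tilde f_{l+1}=\bigl((l-2)(l-2-p)-2\bigr)\tilde f_l.
\]
Let $p=j$ and $0\le l<j$. The product $(l-2)(l-2-j)$ equals $2j+4$ for $l=0$, equals $j+1\ge3$ for $l=1$, and is nonpositive for $l\ge2$. It is therefore never $2$. So $\tilde f_j$, and with it $f_j$, has a pole at $p=j$. Thus Theorems~\ref{thm1}--\ref{thm3} all apply to the original Wigner-von Neumann potential.

\end{document}
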